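# The loop expansion of the liquid–vapor surface tension to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Statistical field theory describes the liquid–vapor interface by a $\phi^4$ Hamiltonian expanded around the mean-field profile. The surface tension has been calculated in this way at one and two loops, without control of the remainder. In three dimensions the expansion is delicate, because capillary waves make individual diagrams diverge with the area. We study the model with a fixed cut-off on wave vectors parallel to the interface and no pinning field. We prove that the infrared divergences of the surface tension cancel at every order. We also prove that the resulting series is an asymptotic expansion of the exact surface tension, with a remainder bound that survives the thermodynamic limit. The proof yields a capillary wave Hamiltonian to any order, with rapidly decaying interactions that involve only gradients of the height.

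PACS: 68.03.Cd; 05.70.Np; 64.70.F-.

## 1 Introduction

A free interface between coexisting fluids carries capillary waves [1], which are coupled to the bulk fluctuations. Russier and Caillol [2] treated both in a $\phi^4$ theory derived from the Hubbard–Stratonovich transform of a simple fluid. They obtained the one-loop surface tension, in a form close to that of Zittartz [3], and recovered capillary wave theory from the lowest fluctuation mode.

Gaussian correlations at the interface have since been analysed in great detail [4]. For the surface tension, the renormalized one-loop results of Refs. [5, 6] were extended to two loops by Hoppe and Münster [7]. To our knowledge this is the highest order reached in three dimensions. Their diagrams, taken per unit area, contain the logarithm of the lateral size and its square, and these terms were found by explicit calculation to cancel. No such cancellation occurs for the density profile [8].

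Cancellation at all orders is expected from formal effective interface Hamiltonians [9, 10], but we know of no published proof. It would also not imply that the series describes the exact free energy, since a large interface does not stay close to any flat profile. The closest rigorous results we know concern the leading order, for Kac models [11] and the two-dimensional soliton mass [12], or start from a height model [13].

The purpose of this paper is to settle both questions. With $\lambda$ the loop parameter, we show that in the thermodynamic limit

$$
\gamma=\frac{\gamma_0}{\lambda}+\gamma_1+\gamma_2\lambda+\dots+\gamma_M\lambda^{M-1}+O(\lambda^M)
$$

for every $M$, where $\gamma_n$ is the finite infinite-volume limit of the $n$-loop coefficient. The precise statement is the Theorem of Section 4.

We first control the expansion in boxes whose sides are arbitrary powers of $1/\lambda$. We then show, without perturbation theory, that these boxes already give the macroscopic surface tension to high accuracy. Infrared finiteness follows from the compatibility of the two statements.

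The combination of reflection positivity with Gaussian integration by parts comes from the work of Bricmont et al. [14] and of Giuliani and Ott [15] on homogeneous spin systems. We also use the Peierls–chessboard method [16], local collective coordinates [10], and Sjöstrand's idea of estimating high-dimensional Laplace expansions in the supremum norm [17].

## 2 Model and mean-field approximation

At coexistence the Hamiltonian of Ref. [2], truncated at fourth order, is

$$
H=\int\Big[\frac{K_2}{2}(\nabla\phi)^2+\frac{K_0}{2}\phi^2+\frac{u_4}{4!}\phi^4\Big]d\vec r,\qquad K_0<0 .
$$

In that work the parallel wave vectors are cut off and the normal coordinate $z$ is continuous. We implement the cut-off by a periodic square lattice of spacing $a$ with $N=\ell^2$ sites $x$. Each site carries a *column* $\phi_x(z)$. The lattice does not pin the interface, since translations in $z$ remain a continuous symmetry.

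Measure $\phi$ in units of $\phi_b=(-6K_0/u_4)^{1/2}$ and $z$ in units of $\xi=(-2K_2/K_0)^{1/2}$. Up to a constant, $H=E/\lambda$, where

$$
E[\phi]=\sum_x\int\Big[\tfrac12\phi_x'^2+W(\phi_x)\Big]dz+\frac J2\sum_{\langle xy\rangle}\int(\phi_x-\phi_y)^2dz,\qquad W(\phi)=\tfrac12(1-\phi^2)^2 . \tag{1}
$$

Here $\lambda=\xi/(a^2K_2\phi_b^2)$ and $J=\xi^2/a^2$. We fix any $J>0$.

The functional integral is defined by the Feynman–Kac formula for

$$
\mathsf H=\sum_x\Big[-\frac\lambda2\frac{\partial^2}{\partial\phi_x^2}+\frac{W(\phi_x)}\lambda\Big]+\frac J{2\lambda}\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2 .
$$

The interface is imposed by the antiperiodic condition $\phi_x(z+L)=-\phi_x(z)$. With $P$ the operator $\phi\to-\phi$, the surface tension in units of $k_BT/a^2$ is

$$
\gamma(\lambda;\ell,L)=-\frac1N\ln\frac{Z_a}{Z_p},\qquad Z_a=\operatorname{Tr}Pe^{-L\mathsf H},\qquad Z_p=\operatorname{Tr}e^{-L\mathsf H}. \tag{2}
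$$

The corresponding probability measures are $\mathbb P_a$ and $\mathbb P_p$.

For large $L$ the antiperiodic mean-field profile is

$$
\Phi(z)=k\mu\operatorname{sn}(\mu z,k),\qquad \mu^2=\frac2{1+k^2},\qquad L=\frac{2K(k)}{\mu}.
$$

On $[-L/2,L/2]$ it is exponentially close in $L$ to $\tanh z$. Its derivatives decay exponentially in $|z|$, uniformly in $L$. Both its energy $E_L$ and $\alpha^2=\int\Phi'^2$ tend exponentially fast to $4/3$.

The operator $-\partial_z^2+W''(\Phi)$ is a Lamé operator. Its two lowest antiperiodic eigenfunctions are $\operatorname{cn}\operatorname{dn}$ and $\operatorname{sn}\operatorname{dn}$, with eigenvalues $0$ and $3k^2\mu^2\to3$. We write $\psi=\Phi'/\alpha$ for the normalized zero mode, and $\Phi_h,\psi_h$ for the translates by $h\in\mathbb R/2L\mathbb Z$.

We use the following conventions.

- All sides of boxes and blocks are powers of two, and $\ell\ge4$.
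- Given an arbitrary fixed $\nu$, a box is *mesoscopic* if $L\ge1/\lambda$ and $\ell,L\le\lambda^{-\nu}$.
- Positive constants $c,C$ may depend on $J$, $\nu$ and the order of the expansion, but not on $\lambda,\ell,L$. The parameter $\lambda$ is small enough in terms of the same quantities.
- $\|\cdot\|$ is the supremum norm and $(\cdot,\cdot)$ is the scalar product in $z$. The lattice Laplacian $-\Delta$ has symbol $\omega(q)=4-2\cos q_1-2\cos q_2$.
- $I=[3/4,5/4]$, $\eta=\lambda^{1/4}$, $\epsilon_0=\lambda^{1/20}$ and $\epsilon=\lambda^{1/21}$. The length $R$ is the power of two in $[\lambda^{-1/8},2\lambda^{-1/8})$.

## 3 Loop equations to all orders

### The cost of a block

Both measures are reflection positive in planes lying between columns. We use two standard consequences [18, 19].

The first is the chessboard estimate. Tile the lattice by squares of $b\times b$ columns, with $\ell/b$ even. For events $A_i$ in distinct squares,

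$$
\mathbb P\Big(\bigcap_iA_i\Big)\le\prod_i\mathbb P(A_i\text{ repeated in all squares by reflection})^{b^2/N}. \tag{3}
$$

The second is Gaussian domination. For $(f,f)=1$ it gives

$$
\big\langle e^{t(\phi_x-\phi_y,f)}\big\rangle\le e^{C\lambda t^2\ln\ell}. \tag{4}
$$

Now also cut the box into an even number $n=L/T$ of slabs, so that it is tiled by $b\times b\times T$ *blocks*. For an event $A$ in one block, let

$$
\zeta(A)=\mathbb P_p(A\text{ repeated in all blocks by reflection})^{b^2/(nN)} .
$$

Then, for events in distinct blocks and either boundary condition,

$$
Z_{a,p}\,\mathbb P_{a,p}\Big(\bigcap_iA_i\Big)\le Z_p\prod_i\zeta(A_i). \tag{5}
$$

To see this, write the left side as the trace of a product of $n$ restricted slab operators, with or without $P$. Hölder's inequality bounds it by the product of their Schatten $n$-norms, and the unitary operator $P$ drops out. The $n$-th power of each norm is a restricted periodic partition function, to which (3) applies.

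**Lemma 1.** *Let $b\in\{1,2\}$ and $T\in\{1,R\}$. Suppose that every configuration of the block within uniform distance $\eta$ of $A$ has energy at least $\mathcal E$, where $0\le\mathcal E\le2$. Then*

$$
\zeta(A)\le\exp[-(\mathcal E-CT\eta)/\lambda].
$$

*Proof.* A product of Gaussians of variance $\lambda$ centred at $1$, used as a trial function, gives $Z_p\ge e^{-CNL}$. Dropping the bonds between blocks therefore gives $\zeta(A)\le e^{CT}\|\mathsf a\|_{HS}$, where $\mathsf a$ is the restricted transfer operator of one block.

The square of this Hilbert–Schmidt norm is an integral over paths on a circle of length $2T$, with $A$ imposed on one half and its mirror image on the other. Write each path as its linear interpolation $\bar\phi$ on a mesh $\delta=1/\lceil10/\eta^2\rceil$ plus independent Brownian bridges.

A given bridge exceeds $\eta$ with probability at most $2e^{-2\eta^2/(\lambda\delta)}\le2e^{-20/\lambda}$. On that event, drop all bonds, and drop $W$ on the interval concerned. The remaining traces are bounded, because by the Golden–Thompson inequality a single column satisfies

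$$
\operatorname{Tr}e^{-t\mathsf H}\le(2\pi\lambda)^{-1/2}\int e^{-W/\lambda}d\phi\le C\qquad(t\ge1). \tag{6}
$$

Such paths contribute at most $CT\delta^{-1}e^{-20/\lambda}$.

For the other paths $E[\bar\phi]\ge2\mathcal E$. Since $|W'|\le C(1+W)$, the kinetic energy of $\bar\phi$ plus the potential and bond energies of $\phi$ is at least

$$
(1-C\eta)E[\bar\phi]-CT\eta\ \ge\ 2\mathcal E-C'T\eta+\eta E[\bar\phi].
$$

Using $W\ge\phi^2-3/2$, the integral of $e^{-\eta E[\bar\phi]/\lambda}$ over the mesh values is at most $\lambda^{-CT/\delta}e^{CT\eta/\lambda}\le e^{C'T\eta/\lambda}$. ∎

Call a $2\times2\times1$ block *bad* unless its field lies entirely in $I$ or entirely in $-I$. Configurations within $\eta$ of a bad block have energy at least $c$. Similarly, a deviation of $|\phi|$ from $1$ by more than $\epsilon_0$ in a $1\times1\times R$ block costs at least $c\epsilon_0^2\gg R\eta$. Hence

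$$
\zeta(\text{bad})\le e^{-c/\lambda},\qquad \zeta\big(\big\||\phi|-1\big\|>\epsilon_0\big)\le e^{-c\epsilon_0^2/\lambda}. \tag{7}
$$

In a periodic mesoscopic box, with probability tending to one, the field is therefore uniformly within $\epsilon_0$ of $1$ or of $-1$.

### The free energy of a slab

Let $Q_t$ be the kernel of $e^{-t\mathsf H}$ restricted to paths that stay in $I^N$. For $T\ge4R$ define

$$
B_T=Q_R\,Pe^{-(T-2R)\mathsf H}\,Q_R,\qquad g(\ell,T)=-\frac1N\ln\frac{\operatorname{Tr}B_T}{\operatorname{Tr}Q_T}.
$$

In a $1\times1\times T$ block, let $S_\pm$ be the event that $\phi\in\mp I$ within distance $R$ of the bottom and $\phi\in\pm I$ within distance $R$ of the top.

**Lemma 2.** *Let $4R\le T\le\min(L/2,\lambda^{-\nu})$, $\ 2\le b\le\min(\ell/2,\lambda^{-\nu})$ and $4\le\ell_0\le\ell$. Then*

$$
\gamma(\lambda;\ell,L)\le g(\ell,T)+b^{-2}\ln3+Ce^{-R}/\lambda, \tag{8}
$$

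$$
-\ln\zeta(S_\pm)\ge g(\ell,T)-Ce^{-R}/\lambda, \tag{9}
$$

$$
g(\ell,T)\le\frac4{3\lambda}+CT,\qquad |g(\ell,T)-g(\ell_0,T)|\le\frac{CT}{\lambda\sqrt{\ell_0}} . \tag{10}
$$

*Proof.* We first show that $Q_R$ nearly factorizes. On $I$ we have $W''\ge1$, so the restriction to $I$ is a limit of smooth potentials with $W''\ge1$ everywhere. We use the following consequence of the Helffer–Sjöstrand representation [20]. If convex single-site potentials are added to a ferromagnetic Gaussian model, the covariances lie between zero and the Gaussian ones.

Discretize $z$ with mesh $\delta$. The mixed derivative of $\ln Q_R(\phi,\tilde\phi)$ in $\phi_x$ and $\tilde\phi_y$ is $(\lambda\delta)^{-2}$ times the covariance of $\phi_x(\delta)$ and $\phi_y(R-\delta)$. For the Gaussian model of unit mass, the sum of these covariances over $y$ is asymptotic to $\lambda\delta^2/\sinh R$. Integrating in $\phi$ and $\tilde\phi$ from the constant configuration $1$ gives

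$$
Q_R(\phi,\tilde\phi)\approx v(\phi)v(\tilde\phi),\qquad v(\phi)=Q_R(\phi,1)/Q_R(1,1)^{1/2}.
$$

Here $\approx$ means equality up to a factor $\exp O(Ne^{-R}/\lambda)$. Both $B_T$ and $Q_T$ begin and end with $Q_R$, so both are $\approx$ multiples of $v\otimes v$. Therefore

$$
B_T\approx e^{-Ng}Q_T\ \text{ pointwise},\qquad \|B_T\|_{HS}\approx\operatorname{Tr}B_T,\qquad(\operatorname{Tr}Q_T^n)^{1/n}\approx\operatorname{Tr}Q_T .
$$

*Proof of (8).* We have

$$
Z_a\ge\operatorname{Tr}B_Te^{-(L-T)\mathsf H}\approx e^{-Ng}Z_p\,\mathbb P_p(\phi\in I\text{ throughout a slab of height }T).
$$

By (7) and symmetry, $\phi\in I$ throughout a given $b\times b\times T$ block with probability at least $1/3$. By (3), the probability for the whole slab is then at least $3^{-N/b^2}$.

*Proof of (9).* Repeating $S_\pm$ over a slab gives the operator $B_T$, up to factors $P$. With $n=L/T$ it follows that $\zeta(S_\pm)^N\le\|B_T\|_{HS}/Z_p^{1/n}$. Finally $Z_p\ge\operatorname{Tr}Q_T^n$.

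*Proof of (10).* In $\operatorname{Tr}B_T$, keep only paths within $\sqrt\lambda$ of the mean-field profile centred in the slab, and shift the integration variable by that profile. The linear term vanishes. The remaining potential and bond terms of $H$ are $O(NT)$. The Wiener weight of the tube is $\sum_{j\ge1}(-1)^{j-1}e^{-\pi^2j^2T/8}\ge e^{-CT}$ per column. Thus

$$
\operatorname{Tr}B_T\ge e^{-N(4/(3\lambda)+CT)},
$$

and in the same way $\operatorname{Tr}Q_T\ge e^{-CNT}$. Since $\operatorname{Tr}Q_T\le C^N$ by (6), the first inequality follows.

For the second, cut either partition function into $\ell_0\times\ell_0$ pieces with free lateral boundaries. This increases its logarithm. By Jensen's inequality, the increase is at most the mean, in the cut system, of the terms removed from $H$.

In one piece, apply Jensen's inequality again, comparing $W$ with $W/2$. Together with (6) and the lower bounds just obtained, this gives $\sum_x\int\langle\phi_x^4\rangle\le C\ell_0^2T$. By the Cauchy–Schwarz inequality, the sum of $\int\langle\phi_x^2\rangle$ over boundary columns is at most $CT\ell_0^{3/2}$. So the free energy per column differs from that of one piece by at most $CT/(\lambda\sqrt{\ell_0})$. This holds for both $\ell$ and $\ell_0$. ∎

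Taking $T=4R$ and $b=2$ in (8) and (10), we obtain for all $L\ge8R$

$$
\gamma(\lambda;\ell,L)\le\frac4{3\lambda}+CR. \tag{11}
$$

### Flatness in a mesoscopic box

Put $F_x(h)=(\phi_x,\psi_h)$. With $\chi_x=\phi_x-\Phi_h$,

$$
F_x(h)=(\chi_x,\psi_h),\qquad F_x'(h)=\alpha-(\chi_x,\psi_h'). \tag{12}
$$

**Lemma 3.** *In a mesoscopic box, with $\mathbb P_a$-probability tending to one, there are heights $\hat h_x$ such that for all $x,y$*

$$
F_x(\hat h_x)=0,\qquad\|\phi_x-\Phi_{\hat h_x}\|\le C\epsilon_0,\qquad|\hat h_x-\hat h_y|\le C\lambda^{1/3}.
$$

*Proof.* We need a stability estimate for half a profile. Let $f\ge0$ be defined on $[0,t]$ with $t\ge R/2-1$. Suppose $f(0)\le\eta$ and $E[f]\le2$. We claim that

$$
E[f]\ge\tfrac23+c\|f-\tanh\|^2-C/R-C\eta . \tag{13}
$$

There is $t'\in[t/2,t]$ with $(1-f(t'))^2\le C/R$. Put $\rho=f'-(1-f^2)$. The energy on $[0,t']$ equals

$$
\tfrac12\int_0^{t'}\rho^2+\big[f-f^3/3\big]_0^{t'}\ \ge\ \tfrac12\int_0^{t'}\rho^2+\tfrac23-C/R-\eta .
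$$

The difference $d=f-\tanh$ obeys $d'=\rho-(f+\tanh)d$. Since $f\ge0$, for $z\le t'$ we get

$$
|d(z)|\le\eta+\int_0^z\frac{\cosh y}{\cosh z}|\rho(y)|\,dy\le\eta+C\Big(\int_0^{t'}\rho^2\Big)^{1/2}.
$$

For $z>t'$, the energy on $[t',z]$ is at least $\int|(1-f^2)f'|\ge c(1-f(z))^2-C/R$. This proves (13).

Every antiperiodic column has a zero $z_0$, lying in some interval $[j,j+1]$ with $j$ an integer. Use $1\times1\times R$ blocks, one of which is centred at $j$. Consider two possibilities:

- $|\phi_x|$ differs from $|\tanh(z-z_0)|$ by more than $\epsilon_0$ in the central block;
- $|\phi_x|$ differs from $1$ by more than $\epsilon_0$ in a specified other block.

Apply (13) on both sides of $z_0$. By Lemma 1 and (7), in either case the product of the factors $\zeta$ for this column is at most

$$
\exp\big[-(\tfrac43+c\epsilon_0^2-C\lambda^{1/8})/\lambda\big].
$$

Now use (3) for $\mathbb P_a$, then (5). The probability of the event is at most $(Z_p/Z_a)^{1/N}$ times this product. By (11) it is at most $e^{-c\epsilon_0^2/\lambda}$.

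There are only polynomially many choices of $x$, $j$ and the second block. So with probability tending to one neither possibility occurs. Antiperiodicity forces a change of sign near $z_0$, and therefore $\|\phi_x-\Phi_{s_x}\|\le C\epsilon_0$ for some $s_x$.

By (4) and a union bound, $|F_x(s)-F_y(s)|\le\lambda^{1/3}$ for all $x,y$ and all $s$ in a grid of mesh $\lambda$, again with probability tending to one. The functions $F_x$ are uniformly Lipschitz, so the bound extends to all $s$ with a factor $2$.

Now $F_x(s)=\bar F(s-s_x)+O(\epsilon_0)$, where $\bar F(s)=(\Phi,\psi_s)$ is a smoothed profile. It is odd, and at least $c\min(1,s,L-s)$ on $[0,L]$. Comparing $F_x$ and $F_y$ at $s_x$ and $s_x+1$ gives $s_x-s_y=O(\epsilon_0)$ modulo $2L$. By (12), $F_x'\ge\alpha/2$ near these points. The zeros $\hat h_x=s_x+O(\epsilon_0)$ therefore exist and differ by $O(\lambda^{1/3})$. ∎

### A cumulant expansion

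Let $u$ be a centred Gaussian field on the columns or on the bonds of a mesoscopic box, with expectation $\mathbb E$ and covariance $\lambda\Gamma$. Assume that, with $D=C\ln(1/\lambda)$,

$$
\|\Gamma f\|\le D\|f\|,\qquad\mathbb E\|u\|\le D\sqrt\lambda . \tag{14}
$$

Let $r=\epsilon$ or $r=2\epsilon^2$. For a polynomial functional $f$, write $|f|$ for its supremum on the ball $\|u\|\le2r$.

**Lemma 4.** *Let $U$ be a polynomial of bounded degree with $|U|\le\lambda^{-C}$ and $\|\delta U/\delta u\|\le Cr^2$ on that ball. Let $\kappa_j(U)$ be its Gaussian cumulants. For every sufficiently large fixed $M$,*

$$
\ln\mathbb E\big[1_{\|u\|\le r}\,e^{-U/\lambda}\big]=\sum_{j=1}^M\frac{(-1)^j\kappa_j(U)}{j!\,\lambda^j}+O(1).
$$

*Proof.* Choose a smooth odd function $\theta$ with bounded derivatives, with $|\theta|\le2$ and $\theta(s)=s$ on $[-1,1]$. Put $\tilde U(u)=U(r\theta(u/r))$, where $\theta$ acts pointwise. Let $\langle\cdot\rangle_t$ be the Gaussian expectation reweighted by $e^{-t\tilde U/\lambda}$, for $0\le t\le1$.

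We first show that the cut-off is harmless. The Hessian of $\tilde U$ is $O(r)$ as an operator in the supremum norm, and hence, by symmetry, in $L^2$. Since $Dr\to0$, every finite-dimensional approximation of the reweighted measure has a log-concave density with respect to the Gaussian measure of doubled covariance. Hargé's inequality [21] states that such a measure, once centred, is dominated by that Gaussian measure on convex functions $G$:

$$
\big\langle G(u-\langle u\rangle_t)\big\rangle_t\le\mathbb E\,G(\sqrt2u). \tag{15}
$$

Integration by parts gives $\langle u\rangle_t=-t\langle\Gamma\,\delta\tilde U/\delta u\rangle_t=O(Dr^2)$. By (14), (15) and Gaussian concentration, the event $\|u\|>r$ has probability at most $Ce^{-r/(2D\sqrt\lambda)}$. Its contribution to each polynomial moment below is smaller than any power of $\lambda$, which we write $O(\lambda^\infty)$.

Next introduce the Ornstein–Uhlenbeck operator

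$$
\mathcal L=\lambda\operatorname{Tr}\Gamma\frac{\delta^2}{\delta u^2}-u\cdot\frac{\delta}{\delta u}.
$$

For polynomials of bounded degree, the homogeneous parts and their polarizations are controlled by $|f|$, with constants that depend only on the degree. The first term of $\mathcal L$ lowers the degree by two. It is the Gaussian average of a second directional derivative, so its norm is at most $CD^2\lambda/r^2\le C$. The second term multiplies each homogeneous part by minus its degree.

The equation $\mathcal LG=f-\mathbb Ef$ is therefore triangular, and it has a polynomial solution with $|G|\le C|f|$. Define

$$
\mathcal Rf=\frac{\delta G}{\delta u}\cdot\Gamma\frac{\delta U}{\delta u},\qquad\text{so that}\qquad|\mathcal Rf|\le CDr\,|f| .
$$

Integration by parts gives $\langle f\rangle_t=\mathbb Ef+t\langle\mathcal Rf\rangle_t+O(\lambda^\infty)|f|$. Iterating,

$$
\langle U\rangle_t=\sum_{j<M}t^j\,\mathbb E\mathcal R^jU+O\big(\lambda^{-C}(Dr)^M\big).
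$$

For large $M$ the remainder is $O(\lambda)$. The same recursion holds for formal power series in $t$, so its coefficients are those of the cumulant series. It remains to integrate $\partial_t\ln\mathbb Ee^{-t\tilde U/\lambda}=-\langle\tilde U\rangle_t/\lambda$ from $0$ to $1$. ∎

The propagator of the interface violates (14), since its norm is of order $\ell^2$. We therefore integrate in two steps.

### Integration over the massive and capillary modes

In a fixed box, the usual saddle-point expansion as $\lambda\to0$ reads

$$
-\ln\frac{Z_a}{Z_p}\sim\frac12\ln\lambda+N\sum_{n\ge0}\gamma_n(\ell,L)\lambda^{n-1}. \tag{16}
$$

The logarithm comes from the global translation mode. Equation (16) defines the $n$-loop coefficient $\gamma_n(\ell,L)$.

**Proposition 1.** *For every sufficiently large fixed $M$, uniformly over mesoscopic boxes,*

$$
\gamma(\lambda;\ell,L)=\sum_{n=0}^M\gamma_n(\ell,L)\lambda^{n-1}+\frac{\frac12\ln\lambda+O(1)}N .
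$$

*Proof.* By (7), $Z_p$ may be restricted to $\|\phi-1\|\le\epsilon$ at the price of a bounded factor. Lemma 4 then applies with $u=\phi-1$, $\Gamma=(-\partial_z^2+4-J\Delta)^{-1}$ and $U=\sum_x\int(2u_x^3+u_x^4/2)$. Each connected graph has a coefficient $O(NL)$. We turn to $Z_a$.

*Local heights.* Define $Z^*$ by inserting

$$
\int\prod_x\frac{dh_x}{\sqrt{2\pi\lambda}}\,F_x'(h_x)\,e^{-F_x(h_x)^2/(2\lambda)} \tag{17}
$$

into $Z_a$, with the restrictions $\|\phi_x-\Phi_{h_x}\|\le\epsilon$ and $|h_x-h_0|\le\epsilon^2$.

For given $\phi_x$, the admissible $h_x$ lie in an arc of length $O(\epsilon)$ on which $F_x$ increases. So (17) is at most $1$. On the event of Lemma 3, the admissible region contains all $h$ with $|h_x-\hat h_x|\le\epsilon^2/4$, and (17) is at least $1-2Ne^{-c\epsilon^4/\lambda}$. Hence $Z^*/Z_a\to1$.

Set $h_0=0$ by translation invariance, which produces a factor $2L$. Substitute $\phi_x=\Phi_{h_x}+\chi_x$. Apart from the prefactor $(\alpha^2/2\pi\lambda)^{N/2}$, the weight is

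$$
\exp\Big[-\frac1\lambda\Big(NE_L+\tfrac12\chi\cdot A\chi+U(h,\chi)\Big)\Big],\qquad A=-\partial_z^2+W''(\Phi)+|\psi\rangle\langle\psi|-J\Delta .
$$

The interaction is

$$
\begin{aligned}
U={}&\sum_x\int\Big[3(\Phi_{h_x}^2-\Phi^2)\chi_x^2+2\Phi_{h_x}\chi_x^3+\tfrac12\chi_x^4\Big]dz\\
&+\sum_x\Big[\tfrac12(\chi_x,\psi_{h_x})^2-\tfrac12(\chi_x,\psi)^2-\lambda\ln\Big(1-\frac{(\chi_x,\psi'_{h_x})}\alpha\Big)\Big]\\
&+\frac J2\sum_{\langle xy\rangle}\big(\Phi_{h_x}-\Phi_{h_y},\ \Phi_{h_x}-\Phi_{h_y}+2\chi_x-2\chi_y\big).
\end{aligned}
$$

*Massive modes.* The spectrum given in Section 2 shows that $A\ge1$. Conjugation by a weight growing at a small exponential rate is a small form perturbation of $A$, and the form domain embeds in the bounded functions. This Combes–Thomas argument gives

$$
|A^{-1}(x,z;y,z')|\le Ce^{-c|x-y|-c|z-z'|}, \tag{18}
$$

with distances taken on the torus. The increments of the Gaussian field $\chi$ in $z$ have variance at most $C\lambda|z-z'|$. Thus (14) holds.

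The volume is polynomial in $1/\lambda$. We may therefore replace $U$ by a Taylor polynomial in $(h,\chi)$ of high fixed degree, changing $U/\lambda$ by $O(1)$. For $\|h\|\le\epsilon^2$ and $\|\chi\|\le2\epsilon$ we have $\|\delta U/\delta\chi\|\le C\epsilon^2$. By Lemma 4, the integral over $\chi$ equals a Gaussian normalization independent of $h$ and $\lambda$, multiplied by

$$
e^{-\mathcal H(h)/\lambda+O(1)},\qquad\mathcal H(h)=\sum_{2n+k\le M'}\lambda^nV_{n,k}(h), \tag{19}
$$

for any sufficiently large fixed $M'$. Here $V_{n,k}$ is the finite sum of connected graphs of order $\lambda^n$ with $k$ factors $h$.

Every vertex that contains $h$ is exponentially localized in $z$. Integrating along a spanning tree with (18) gives $|V_{n,0}|\le CNL$. For $k\ge1$ it gives

$$
V_{n,k}=\sum_{x_1,\dots,x_k}v(x_1,\dots,x_k)\,h_{x_1}\cdots h_{x_k},\qquad|v|\le Ce^{-c\operatorname{diam}\{x_1,\dots,x_k\}}, \tag{20}
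$$

where $v$ is symmetric and invariant under lattice translations. The same bounds justify dropping the graphs with $2n+k>M'$ in (19).

*Shift invariance.* In a fixed box, and for small fixed $h$, the integral over $\chi$ has an ordinary Laplace expansion around a nondegenerate minimum. The series $\sum_kV_{n,k}$ is the Taylor series in $h$ of its $n$-th coefficient.

The full weight is invariant under a common translation of all $h_x$ and of $\chi$. Each Laplace coefficient is thus annihilated by $\sum_x\partial/\partial h_x$, and so is each of its homogeneous parts. Consequently $v$ sums to zero in each argument. It follows that $V_{n,1}=0$ and, for $k\ge2$,

$$
V_{n,k}=-\frac12\sum_{x_1,\dots,x_k}v(x_1,\dots,x_k)\,(h_{x_2}-h_{x_1})^2\prod_{j\ge3}(h_{x_j}-h_{x_1}). \tag{21}
$$

Indeed, when the right side is expanded, every monomial that omits one of the $k$ indices sums to zero.

Write each difference in (21) as a sum of bond variables $u=\nabla h$ along a shortest path, chosen covariantly under lattice translations. Then $V_{n,k}$ becomes a polynomial in $u$ with an exponentially decaying kernel.

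The lowest term is found by minimizing the quadratic part of the exponent over $\chi$. Only $w_x=(\chi_x,\psi)$ couples to $h$, through $\frac12|w|^2+\frac12J\omega|w-\alpha h|^2$ in each Fourier mode. With a unitary Fourier transform, the minimum is

$$
V_{0,2}=\frac{\alpha^2}2\sum_q\frac{J\omega(q)}{1+J\omega(q)}\,|h(q)|^2 . \tag{22}
$$

*Capillary modes.* Take (22) as the Gaussian part. The bond field $u$ then has

$$
\Gamma=\alpha^{-2}\,\nabla\big[1+(-J\Delta)^{-1}\big]\nabla^* .
$$

Second differences of the lattice Green function are $O((1+|x-y|)^{-2})$. So $\Gamma$ has bounded entries and absolute row sums $O(\ln\ell)$, and (14) holds.

Let $r=2\epsilon^2$. By (20) and (21), the remaining nonconstant terms of $\mathcal H$ have $u$-derivative $O(r^2+\lambda r)=O(r^2)$. Lemma 4 therefore applies a second time.

The actual domain $\|h\|\le\epsilon^2$ is smaller than $\|u\|\le r$, but its probability under $\langle\cdot\rangle_1$ tends to one. Indeed $\langle u\rangle_1=0$, by lattice translation invariance and because $u$ sums to zero around the torus. Then (15) gives $\langle\max_x|h_x-h_0|\rangle_1\le C\sqrt\lambda\ln\ell\ll\epsilon^2$.

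The Gaussian integral over $N-1$ heights, together with the prefactor, leaves the factor $\lambda^{-1/2}$. By the spanning-tree bound, every connected graph of the second integration has a coefficient $O(N(\ln\ell)^C)$. Graphs of sufficiently high order in $\lambda$ thus contribute $O(1)$.

Finally, in a fixed box the insertion (17) and the two integrations are exact operations on Laplace series. The coefficients obtained are therefore those of (16). ∎

### From mesoscopic to macroscopic boxes

**Proposition 2.** *Let the box $(\ell_0,T)$ with $\ell_0=T^4$ be mesoscopic. If $\ell\ge T^4$ and $2T\le L\le e^N$, then*

$$
|\gamma(\lambda;\ell,L)-\gamma(\lambda;T^4,T)|\le C\Big(\frac1{\lambda^2T}+\frac{\ln L}N\Big).
$$

*Proof.* In the mesoscopic box, $\operatorname{Tr}Q_T/Z_p$ lies between $c$ and $1$ by (7). The same is true of $\operatorname{Tr}B_T/Z_a$. Indeed, by Lemma 3 and translation invariance, with probability at least $c$ the interface has the required orientation and lies in the middle third of the box. With (10), this gives

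$$
g(\ell,T)=\gamma(\lambda;T^4,T)+O\big(1/(\lambda T)\big). \tag{23}
$$

The upper bound on $\gamma(\lambda;\ell,L)$ now follows from (8) with $b=T$.

For the lower bound the interface must be allowed to wander. We show that it produces an event $S_\pm$ in almost every column, and that specifying where costs little entropy.

*Defects.* Order the columns along a nearest-neighbour path $x_1,\dots,x_N$, and put $x_{N+1}=x_N$. Consider the cylinder of sites $(i,j)$, with $1\le i\le N$ and $j\in\mathbb Z/L\mathbb Z$. Call $(i,j)$ a *defect* unless, on $[j,j+1]$, the fields $\phi_{x_i}$ and $\phi_{x_{i+1}}$ both stay in $I$ or both stay in $-I$. Link two defects if $|i-i'|\le1$ and $|j-j'|\le2T$, and call the connected components *clusters*.

Each defect lies in a bad block belonging to one of four shifted tilings. Any $m$ defects give at least $m/16$ distinct bad blocks in one tiling. There are at most $NL(CT)^m$ linked sets of $m$ sites. By (5), (7) and (11),

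$$
\mathbb P_a(\text{some cluster has at least }m\text{ sites})\le e^{2N/\lambda}NL(CT)^me^{-cm/\lambda}.
$$

Hence, with probability at least $1/2$, all clusters have at most $C_1N$ sites. We restrict to this event.

*A crossing cluster.* Call an edge of the cylinder *broken* if $\phi$ has opposite signs at its ends. Attach each edge to its lower or left endpoint, so that broken edges are attached to defects.

Each plaquette has an even number of broken edges, all in the same cluster. For each cluster, the parity of its number of broken edges in column $i$ is therefore independent of $i$. By antiperiodicity the total in a column is odd. So some cluster $\mathcal C$ is odd in every column.

*Coarse graining.* Averaging over $s\in\{0,\dots,T-1\}$, we find an offset such that at most $\vartheta N$ sites of $\mathcal C$ lie within distance $R+1$ of the planes $z\in s+T\mathbb Z$, where $\vartheta=CR/T$. Call the columns containing these sites *exceptional*.

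Form the coarse grid whose edges are the horizontal edges in these planes and the column segments between them. Mark a coarse edge if it contains an odd number of broken edges of $\mathcal C$. Every coarse plaquette has an even number of marks, and every column has an odd number. There is therefore a self-avoiding dual path joining the two ends of the cylinder and crossing only marked edges.

At most $\vartheta N$ of the crossed edges are horizontal. If the path first crosses column $i$ in slab $k_i$, then

$$
\sum_i|k_{i+1}-k_i|\le\vartheta N .
$$

All defects in a marked segment belong to $\mathcal C$. The field therefore has opposite signs at the two ends of the segment. If column $i$ is not exceptional, the segment also has no defect within $R$ of its ends, so $S_+$ or $S_-$ occurs in block $(x_i,k_i)$. The sign is the same for two successive nonexceptional columns with $k_i=k_{i+1}$.

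*Counting.* The number of choices for the offset, the sequence $(k_i)$, the exceptional set and the signs is at most $2L\exp[CN\vartheta\ln(1/\vartheta)]$. Applying (5) to each choice gives

$$
\tfrac12Z_a\le2L\,e^{CN\vartheta\ln(1/\vartheta)}\,Z_p\,\zeta(S_+)^{(1-\vartheta)N}.
$$

Now use (9) and (23). By (11) and (23), $g\le C/\lambda$, so both $\vartheta g$ and $\vartheta\ln(1/\vartheta)$ are at most $C/(\lambda^2T)$. This is the lower bound. ∎

## 4 Results and discussion

### Capillary behavior

Equations (19)–(22) give an effective surface Hamiltonian for mesoscopic boxes. In the region $|h_x-h_0|\le\epsilon^2$, which carries almost all the weight, it reproduces the exact distribution of the heights up to a bounded factor.

At small $q$, (22) gives $\mathcal H/\lambda\simeq(2J/3\lambda)\sum(\nabla h)^2$. In physical units this is the capillary wave Hamiltonian $\frac12\beta\gamma_{MF}\int(\nabla z_{int})^2$ found in Ref. [2]. Equations (20) and (21) show that at every higher order the corrections have exponentially decaying kernels and depend only on height differences. The $q^4$ term of (22) depends on the definition (17) of the height, so it is not an intrinsic bending rigidity.

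### Surface tension

**Theorem.** *Fix $J>0$.*

*(i) For every $n\ge0$ the limit $\gamma_n=\lim_{T=2^j\to\infty}\gamma_n(T^4,T)$ exists and is finite. Moreover $|\gamma_n(T^4,T)-\gamma_n|\le C_nT^{-1/2}$ for large $T$.*

*(ii) For every $M\ge1$ there are $\lambda_M,p_M,C_M>0$ with the following property. If $\lambda<\lambda_M$, and $\ell,L\ge\lambda^{-p_M}$ are powers of two with $\ln L\le\ell^2$, then*

$$
\Big|\gamma(\lambda;\ell,L)-\sum_{n=0}^M\gamma_n\lambda^{n-1}\Big|\le C_M\Big(\lambda^M+\frac{\ln L}{\ell^2}\Big). \tag{24}
$$

*In particular, every limit point of (2) as $\ell,L\to\infty$ at fixed $\lambda$, with $\ln L=o(\ell^2)$, has the asymptotic expansion $\sum_n\gamma_n\lambda^{n-1}$.*

*(iii) With $\kappa(q)=\sqrt{4+J\omega(q)}$, the first two coefficients are*

$$
\gamma_0=\frac43,\qquad\gamma_1=\frac12\int_{[-\pi,\pi]^2}\frac{d^2q}{(2\pi)^2}\,\ln\frac{(\kappa-1)(\kappa-2)}{(\kappa+1)(\kappa+2)} . \tag{25}
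$$

*Proof.* (i) Fix $n$ and take $\nu=8n+9$. For large $T$, put $\lambda_*=T^{-1/(2n+2)}$. For all $\lambda\in[\lambda_*/2,\lambda_*]$, both boxes $(T^4,T)$ and $((2T)^4,2T)$ are mesoscopic. Compare each of them with the same very large box. By Proposition 2, their surface tensions differ by $O(1/(\lambda^2T))$.

Let $\delta_k$ be the difference of their $k$-loop coefficients. Proposition 1, with a fixed $M\ge n$, gives

$$
\Big|\sum_{k=0}^M\delta_k\lambda^k\Big|\le\frac C{\lambda_*T}\qquad\text{for all }\lambda\in[\lambda_*/2,\lambda_*].
$$

The $\delta_k$ do not depend on $\lambda$. The coefficients of a polynomial of fixed degree are bounded by a constant times its supremum on $[1/2,1]$. Applying this in the variable $\lambda/\lambda_*$ gives

$$
|\delta_n|\le C\lambda_*^{-n-1}T^{-1}=CT^{-1/2}.
$$

These differences are summable over $T=2^j$, which proves (i).

(ii) Choose the power of two $T\in[\lambda^{-2M-2},2\lambda^{-2M-2})$, and take $\nu=p_M=8M+9$. Proposition 2 replaces $\gamma(\lambda;\ell,L)$ by $\gamma(\lambda;T^4,T)$ within the error allowed in (24).

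Expand the latter by Proposition 1 to a sufficiently high fixed order. By (i) the coefficients are bounded, so the terms with $n>M$ are $O(\lambda^M)$. Replacing the other coefficients by their limits costs $O(\lambda^{-1}T^{-1/2})=O(\lambda^M)$.

(iii) We have $\gamma_0(\ell,L)=E_L\to4/3$. The Gaussian term is

$$
\gamma_1(\ell,L)=\frac1{2N}\sum_{q\ne0}\ln\mathcal D_L(J\omega(q))+O\Big(\frac{\ln(NL)}N\Big),\qquad
\mathcal D_L(w)=\frac{\det_a(-\partial_z^2+W''(\Phi)+w)}{\det_p(-\partial_z^2+4+w)} .
$$

Put $\kappa^2=4+w$. By Floquet theory, $\mathcal D_L=(\operatorname{Tr}\mathsf M+2)/(2\cosh\kappa L-2)$, where $\mathsf M$ is the monodromy matrix of the operator in the numerator.

As $L\to\infty$, $W''(\Phi)-4$ tends in $L^1$ to $-6/\cosh^2z$. The limiting equation has the solution

$$
e^{\kappa z}\big(\kappa^2-1-3\kappa\tanh z+3\tanh^2z\big).
$$

Hence $\mathcal D_L$ tends to the ratio of the amplitudes of this solution at $z=\pm\infty$, which is the fraction in (25). The convergence is uniform in a complex neighbourhood of $[0,8J]$. Both functions have a simple zero at $w=0$, so $\ln(\mathcal D_L(w)/w)$ converges uniformly on $[0,8J]$. The Riemann sums of the remaining term $\ln(J\omega(q))$ also converge. ∎

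Replace $J\omega(q)$ by its small-$q$ form and the Brillouin zone by a disc. The integral in (25) is then elementary, because the logarithm is the derivative, with respect to $\kappa^2$, of

$$
(\kappa^2-1)\ln\frac{\kappa-1}{\kappa+1}+(\kappa^2-4)\ln\frac{\kappa-2}{\kappa+2}-6\kappa .
$$

This gives the one-loop expression of Ref. [2] with its lower cut-off set to zero. The lattice version of that expression is thus the case $M=1$ of (24). The case $n=2$ of (i) is the counterpart, for this cut-off, of the cancellation observed in Ref. [7].

### Concluding remarks

The loop expansion around the flat mean-field profile gives the surface tension of the unpinned interface correctly to every order. Capillary waves produce no divergent coefficient, and no logarithm or fractional power of $\lambda$.

The result concerns the symmetric $\phi^4$ model at a fixed ratio $\xi/a$. The constants are not claimed to be uniform as the cut-off is removed or as the critical point is approached. The series is shown to be asymptotic, and no claim is made about its convergence. We have not evaluated $\gamma_n$ for $n\ge2$. An asymmetric equation of state would also require control of the shift of the coexistence curve.
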